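\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[The MIT bag operator on rectangular boxes]{On the lowest eigenvalue of the MIT bag operator on rectangular boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dirac operator with MIT bag boundary conditions on rectangular boxes in $\mathbb R^3$ is considered. It is shown that for every mass $m\geq 0$ the cube is the unique minimizer of the lowest positive eigenvalue among all boxes of a given volume, and hence also among all boxes of a given surface area or total edge length. This settles the three dimensional version of the Briet--Krej\v ci\v r\'ik problem on Dirac rectangles. The proof combines an averaging over the permutations of the coordinates with an exact analysis of three noncommuting projections, which are associated with the one dimensional bag operators.
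\end{abstract}

\maketitle

\section{Introduction}

A relativistic particle of spin $\frac12$ cannot be confined to a bounded region by Dirichlet conditions. Their role is played by the boundary conditions of the MIT bag model of hadrons \cite{CJJTW74}; see \cite{ALR17} for the mathematical setting. The dependence of the ground state energy on the shape of the region is classical for the Dirichlet Laplacian. For the bag model it is much less understood, since the eigenfunctions are spinors and neither rearrangements nor, on boxes, separation of variables are available.

For $a=(a_1,a_2,a_3)\in(0,\infty)^3$ let $\Omega_a=\prod_{j=1}^3(-a_j/2,a_j/2)$, and let $\mathbf n$ be the outer unit normal. In units with $\hbar$ and the speed of light equal to one, the MIT bag operator with mass $m\geq0$ is
\begin{equation}\label{def_H}
\begin{split}
H_{a,m}&=-i\alpha\cdot\nabla+m\beta,\\
\dom H_{a,m}&=\bigl\{\psi\in H^1(\Omega_a;\mathbb C^4):-i\beta(\alpha\cdot\mathbf n)\psi=\psi\text{ on }\partial\Omega_a\bigr\},
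\end{split}
\end{equation}
with the Dirac matrices in \eqref{Dirac_matrices}. By a theorem of Pankrashkin \cite{P}, the operator defined in this way on any bounded convex domain is self-adjoint. Its spectrum is discrete, and we denote the lowest positive eigenvalue by $\lambda_1(a,m)$. The aim of this paper is to minimize $\lambda_1(a,m)$ over all boxes of a given volume.

Most of what is known about such problems concerns the plane. The optimality of the disk at fixed area was conjectured in \cite{ABLO21}, and a proof for smooth simply connected domains was given recently by Ammari and Qiu \cite{AQ26}. Briet and Krej\v ci\v r\'ik \cite{BK22} conjectured that the square is the optimal rectangle, and obtained partial results for large masses and for elongated rectangles. Their conjecture was supported numerically in \cite{ABK24} and has just been proved by Krej\v ci\v r\'ik, Lotoreichik, and Sannipoli \cite{KLS26}. In three dimensions the optimality of the ball was conjectured in \cite{AMSV23}. Comparisons with the ball are available in asymptotic regimes \cite{AMSV23,BFHS24}, but the conjecture is open and we do not address it here. To the best of our knowledge, the literature contains no answer for boxes either.

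Our main result gives this answer for all masses, including the massless case of the original model.

\begin{thm}\label{theorem_1}
Let $m\geq0$, $a\in(0,\infty)^3$, and $\ell=(a_1a_2a_3)^{1/3}$. Then
\begin{equation*}
\lambda_1(a,m)\geq\lambda_1\bigl((\ell,\ell,\ell),m\bigr),
\end{equation*}
with equality if and only if $a_1=a_2=a_3$.
\end{thm}

A quantitative version is contained in Theorem~\ref{theorem_quantitative}. The two other natural constraints are covered as well.

\begin{cor}\label{corollary_1}
For every $m\geq0$ the cube is the unique minimizer of $\lambda_1(a,m)$ among the boxes of a given surface area, and among the boxes of a given total edge length.
\end{cor}

We briefly explain the method and its relation to earlier work. As in \cite{BK22}, we write the form of $H_{a,m}^2$ as a sum of three one dimensional forms, each of which is bounded from below by a Dirichlet--Robin eigenvalue. From \cite{KLS26} we take the strategy of splitting a spinor according to the symmetries of the expected optimizer, so that only an \emph{upper} bound for the eigenvalue of the optimizer is needed. We also take from there the test function criterion in Lemma~\ref{lemma_test}.

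In three dimensions our bounds make this strategy work only if the mass is not too small. The obstacle is a low level in the nonsymmetric sector. To overcome it we extract from each one dimensional form its first spectral gap together with its lowest eigenvalue, in the manner of the truncation method for lower bounds \cite{BF61}. The three projections which arise do not commute, but they can be analyzed exactly. It turns out that they leave invariant a four dimensional subspace which contains the ground state of the truncated problem and is orthogonal to the low nonsymmetric level. On this subspace we compute explicitly, and on its complement averaging suffices.

The paper is organized as follows. Section~\ref{section_forms} contains the averaging inequality in an abstract form. In Section~\ref{section_box} we study the quadratic form of the bag operator and the three projections. The upper bound for the cube is derived in Section~\ref{section_upper}, and the main results are proved in Section~\ref{section_main}. Two elementary computations are deferred to Appendix~\ref{appendix}.

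\subsection*{Notations}
With the Pauli matrices $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ we set
\begin{equation}\label{Dirac_matrices}
\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix}.
\end{equation}
We write $\one=(1,1,1)$ and $Q=\Omega_{\one}$ for the unit cube, and $F_j$ for the union of the two faces $x_j=\pm\frac12$ of $Q$. Norms without a subscript are $L^2$-norms. The symmetric group on three letters is $S_3$. Decimal numbers are exact rationals, and all roundings are made in the direction of the stated inequality.

\section{Weighted sums of quadratic forms with permutation symmetry}\label{section_forms}

In this section $\mathcal H$ is a real Hilbert space with an orthogonal representation of $S_3$, and $\mathcal D\subset\mathcal H$ is an invariant subspace. A triple of nonnegative quadratic forms $\mathfrak p_1,\mathfrak p_2,\mathfrak p_3$ on $\mathcal D$ is called \emph{covariant} if $\mathfrak p_{\omega(j)}[\omega u]=\mathfrak p_j[u]$ for all $\omega\in S_3$. The same letter without an index stands for the sum, $\mathfrak p=\mathfrak p_1+\mathfrak p_2+\mathfrak p_3$. Throughout the paper we decompose
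\begin{equation}\label{vw}
u=v+w,\qquad v=\frac16\sum_{\omega\in S_3}\omega u .
\end{equation}

\begin{lem}\label{lemma_average}
Let $(\mathfrak p_j)$ be covariant, let $0\leq\eta<\min\{t_1,t_2,t_3\}$, and set
\begin{equation}\label{def_xi}
\xi=\eta+3\Bigl(\sum_{j=1}^3\frac1{t_j-\eta}\Bigr)^{-1}.
\end{equation}
Then $\mathfrak p[u]=\mathfrak p[v]+\mathfrak p[w]$ and
\begin{equation*}
\sum_{j=1}^3t_j\mathfrak p_j[u]\geq\xi\,\mathfrak p[v]+\eta\,\mathfrak p[w],\qquad u\in\mathcal D.
\end{equation*}
\end{lem}

\begin{proof}
The first identity holds since $\mathfrak p$ is invariant. The triangle inequality for the seminorm $\mathfrak p_1^{1/2}$ gives $\mathfrak p_1[v]^{1/2}\leq\frac13\sum_j\mathfrak p_j[u]^{1/2}$. Hence, by the Cauchy--Schwarz inequality,
\begin{equation*}
\mathfrak p[v]=3\mathfrak p_1[v]\leq\frac1{\xi-\eta}\sum_{j=1}^3(t_j-\eta)\mathfrak p_j[u].
\end{equation*}
Multiply by $\xi-\eta$ and add $\eta\,\mathfrak p[u]$.
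\end{proof}

For positive weights with $t_1t_2t_3=1$ we use the abbreviations
\begin{equation}\label{def_s}
s=\frac{t_1+t_2+t_3}3,\qquad\delta=s-1\geq0,\qquad V=\frac12\sum_{j=1}^3(t_j-s)^2 .
\end{equation}
Note that $\delta=0$ only for $t=\one$, and that
\begin{equation}\label{amgm}
3s\geq t_j+2t_j^{-1/2},\qquad j=1,2,3.
\end{equation}
The next lemma compares the loss $s-\xi$ caused by averaging with the gain $\delta$. It is proved in Appendix~\ref{appendix}.

\begin{lem}\label{lemma_means}
Let $t_1t_2t_3=1$, $0<\delta<\frac23$, and $\eta=\frac13-\frac\delta2$. Then $\eta<t_j<4$ for all $j$, and $Y=s-\xi$ satisfies
\begin{equation}\label{means}
V\geq2.4\,\delta,\qquad Y+\tfrac37V\leq\tfrac92\,\delta .
\end{equation}
In particular, $Y\leq3.472\,\delta$.
\end{lem}

\section{The quadratic form of the bag operator and three associated projections}\label{section_box}

We first pass to a variational problem on the unit cube. The matrices $\gamma_j=-i\beta\alpha_j$ are anticommuting Hermitian involutions, and after rescaling $\Omega_a$ to $Q$ the boundary condition in \eqref{def_H} reads
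\begin{equation}\label{bc}
\gamma_ju=\pm u\quad\text{for }x_j=\pm\tfrac12,\qquad j=1,2,3.
\end{equation}
Set $b_j=1/a_j$ and
\begin{equation*}
\mathfrak a_j[u]=\|\partial_ju\|^2,\qquad\mathfrak b_j[u]=\|u\|^2_{L^2(F_j)},\qquad
\mathfrak h_a=\sum_{j=1}^3\bigl(b_j^2\mathfrak a_j+mb_j\mathfrak b_j\bigr).
\end{equation*}
Let $E(a)$ be the minimum of $\mathfrak h_a[u]/\|u\|^2$ over all nonzero $u\in H^1(Q;\mathbb C^4)$ satisfying \eqref{bc}. No nonzero constant satisfies \eqref{bc}, so $E(a)>0$. The following fact is well known in related settings \cite{ALR17,BK22}; we include the argument because of the edges.

\begin{prop}\label{proposition_square}
The spectrum of $H_{a,m}$ is symmetric about zero, and
\begin{equation*}
\lambda_1(a,m)^2=\min\sigma(H_{a,m}^2)=m^2+E(a).
\end{equation*}
\end{prop}

\begin{proof}
The matrix $\alpha_1\alpha_2\alpha_3\beta$ preserves the domain and anticommutes with $H_{a,m}$, which gives the symmetry. It remains to show that
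\begin{equation}\label{square}
\|H_{a,m}\psi\|^2=\|\nabla\psi\|^2+m^2\|\psi\|^2+m\|\psi\|^2_{L^2(\partial\Omega_a)},\qquad\psi\in\dom H_{a,m}.
\end{equation}
The smooth elements of the domain which vanish near the edges are dense in it for the $H^1$-norm. Indeed, replace $\psi$ first by $\psi\min\{1,M/|\psi|\}$ with $M$ large, and then multiply by logarithmic cut-off functions, using that the edges have zero capacity. After a partition of unity each piece meets at most one face. Extend the spectral component of $\gamma_j$ which vanishes on this face oddly, extend the other one evenly, and mollify.

For such $\psi$ an integration by parts gives
\begin{equation*}
\|\alpha\cdot\nabla\psi\|^2-\|\nabla\psi\|^2=\sum_{j\neq l}\int_{\partial\Omega_a}\mathbf n_j\,\psi^*\alpha_j\alpha_l\partial_l\psi .
\end{equation*}
On a face with $\mathbf n_j\neq0$ the vectors $\psi$ and $\partial_l\psi$ lie in the same eigenspace of $\gamma_j$, while $\alpha_j\alpha_l$ anticommutes with $\gamma_j$. So the right hand side vanishes. Finally,
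\begin{equation*}
2\operatorname{Re}(\beta\psi,-i\alpha\cdot\nabla\psi)=\int_{\partial\Omega_a}\psi^*(\gamma\cdot\mathbf n)\psi=\|\psi\|^2_{L^2(\partial\Omega_a)},
\end{equation*}
and \eqref{square} follows.
\end{proof}

Next we choose a convenient realization of \eqref{bc}. Every triple of anticommuting Hermitian involutions is an orthogonal sum of copies of $(\sigma_j)$ and $(-\sigma_j)$, and the substitution $x\mapsto-x$ interchanges the two corresponding variational problems. Hence $E(a)$ does not depend on the triple. Let $\mathcal C$ be the real Clifford algebra generated by anticommuting $e_1,e_2,e_3$ with $e_j^2=1$, in which the eight ordered products $e_S$, $S\subset\{1,2,3\}$, form an orthonormal basis. We take for $\gamma_j$ the left multiplication by $e_j$. These matrices are real, so it suffices to consider $\mathcal C$-valued functions.

Let $\kappa_j$ be the automorphism of $\mathcal C$ which changes the sign of $e_j$ and fixes the other two generators, and let $\mathcal R_j$ be the composition of $\kappa_j$ with the reflection $x_j\mapsto-x_j$. The $\mathcal R_j$ are commuting involutions which preserve \eqref{bc} and all our forms. The right multiplication by $e_l$ also preserves \eqref{bc} and the forms; it anticommutes with $\mathcal R_l$ and commutes with the other two $\mathcal R_j$. Therefore all joint eigenspaces of the $\mathcal R_j$ give the same minimum, and we may work in
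\begin{align*}
\mathcal H&=\Bigl\{\sum_Su_Se_S\in L^2(Q;\mathcal C):u_S\text{ is odd in }x_j\text{ for }j\in S\text{ and even for }j\notin S\Bigr\},\\
\mathcal D&=\bigl\{u\in\mathcal H\cap H^1(Q;\mathcal C):u\text{ satisfies \eqref{bc}}\bigr\}.
\end{align*}
The group $S_3$ acts on $\mathcal C$ by the automorphisms $\omega e_j=e_{\omega(j)}$, and on $\mathcal H$ by
\begin{equation*}
(\omega u)(x)=\omega\bigl(u(x_{\omega(1)},x_{\omega(2)},x_{\omega(3)})\bigr).
\end{equation*}
The space $\mathcal D$ is invariant, and $(\mathfrak a_j)$ and $(\mathfrak b_j)$ are covariant.

From now on $k=m/2$. Consider the form $\|f'\|^2+k|f(\frac12)|^2$ on the functions $f\in H^1(-\frac12,\frac12)$ with $f(-\frac12)=0$. Its lowest eigenvalue is
\begin{equation}\label{def_N}
N=\nu^2,\qquad\text{where }\nu\in[\pi/2,\pi)\text{ solves }-\nu\cot\nu=k.
\end{equation}
By the variational principle $N$ is a nondecreasing concave function of $k$. Each eigenvalue $N_i$ of this form satisfies $dN_i/dk=2N_i/(N_i+k^2+k)$, which is the square of the boundary value of the normalized eigenfunction. The right hand side is nondecreasing in $N_i$. Thus the gap between the first two eigenvalues is never smaller than its value at $k=0$, which we denote by
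\begin{equation*}
\Delta=2\pi^2 .
\end{equation*}
Let $\zeta_+$ be the normalized multiple of $\sin(\nu(x+\frac12))$, let $\zeta_-(x)=\zeta_+(-x)$, and put
\begin{equation}\label{def_c}
c=(\zeta_+,\zeta_-)=\frac{\sin\nu-\nu\cos\nu}{\nu-\sin\nu\cos\nu}\in(0,1),\qquad n=\sqrt{3-2c^2}.
\end{equation}
We define orthogonal projections $\Pi_j$ and $R_j=I-\Pi_j$ in $\mathcal H$ by
\begin{equation*}
\Pi_ju=\sum_\pm\zeta_\pm(x_j)\int_{-1/2}^{1/2}\zeta_\pm(x_j)\,\frac{1\pm e_j}2\,u\,dx_j .
\end{equation*}
For $u\in\mathcal D$ the component $\frac12(1\pm e_j)u$ vanishes at $x_j=\mp\frac12$. Applying the spectral theorem in the variable $x_j$ we obtain
\begin{equation}\label{truncation}
\mathfrak a_j[u]+k\mathfrak b_j[u]=N\|u\|^2+\mathfrak g_j[u]+\mathfrak r_j[u],\qquad\mathfrak g_j[u]=\Delta\|R_ju\|^2,
\end{equation}
where $(\mathfrak g_j)$ and $(\mathfrak r_j)$ are nonnegative and covariant.

The following description of the $\mathfrak g_j$ is the key ingredient of the proof. We set
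\begin{equation*}
\mu_0=\frac\Delta2(3-n-2c),\qquad\mu_1=\frac\Delta2(3-n)\leq\Delta,\qquad d=\frac{n-c}3>0.
\end{equation*}

\begin{prop}\label{proposition_block}
There is a four dimensional subspace $\mathcal A\subset\mathcal H$, invariant under $R_1,R_2,R_3$ and $S_3$, such that the following assertions hold, with $v,w$ as in \eqref{vw}.
\begin{itemize}
\item[(i)] $\mathfrak g[w]\geq\mu_1\|w\|^2$ for all $u\in\mathcal H$.
\item[(ii)] $\mathfrak g[v]\geq\Delta\|v\|^2$ for all $u\in\mathcal A^\perp$.
\item[(iii)] In suitable orthonormal coordinates $u=(y_0,y)\in\mathbb R\times\mathbb R^3$ on $\mathcal A$ one has $v=(y_0,0)$ and
\begin{equation}\label{block}
\begin{split}
\frac1\Delta\sum_{j=1}^3t_j\mathfrak g_j[u]={}&\frac{3s}2\bigl((1-c-d)y_0^2+(1+c+d)|y|^2\bigr)-c\sum_{j=1}^3t_jy_j^2\\
&-d\,(t\cdot y)(\one\cdot y)-d\,y_0\,(z\cdot y),
\end{split}
\end{equation}
where $3s=t_1+t_2+t_3$ and $z=(t_2-t_3,t_3-t_1,t_1-t_2)$. In particular, $\mathfrak g[v]=\mu_0y_0^2$.
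\end{itemize}
\end{prop}

\begin{proof}
Let $P_j$ be the orthogonal projection onto $\operatorname{span}\{\zeta_+,\zeta_-\}$ in the variable $x_j$. The $P_j$ commute with each other and with all $\Pi_l$, and $R_j\geq I-P_j$. Hence $\mathcal H_0=P_1P_2P_3\mathcal H$ is invariant under the $R_j$ and under $S_3$, and $\mathfrak g[u]\geq\Delta\|u\|^2$ on $\mathcal H_0^\perp$.

Let $\zeta_e$ and $\zeta_o$ be the normalized even and odd parts of $\zeta_+$, so that
\begin{equation*}
\zeta_\pm=\sqrt{(1+c)/2}\;\zeta_e\pm\sqrt{(1-c)/2}\;\zeta_o .
\end{equation*}
We identify $\mathcal C$ with $\mathcal H_0$ via $e_S\mapsto e_S\prod_{j\in S}\zeta_o(x_j)\prod_{j\notin S}\zeta_e(x_j)$. Then
\begin{equation*}
R_j=\tfrac12(I-\Gamma_j),\qquad\Gamma_ju=c\,\kappa_j(u)+c'e_ju,\qquad c'=\sqrt{1-c^2}.
\end{equation*}
Put $e=(e_1+e_2+e_3)/\sqrt3$. Since $c^2+3c'^2=n^2$, there are unit vectors $G_\pm=g_0+g_1e$, with coefficients depending on the sign, such that
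\begin{equation}\label{G}
cg_0+\sqrt3c'g_1=\pm ng_0,\qquad\sqrt3c'g_0-cg_1=\pm ng_1 .
\end{equation}
Let $J_1=e_2e_3$, $J_2=e_3e_1$, $J_3=e_1e_2$. These elements anticommute, and
\begin{equation*}
J_1^2=-1,\qquad J_1J_2=-J_3,\qquad\sqrt3J_1e=e_1e_2e_3+e_2-e_3,
\end{equation*}
together with the cyclic permutations of these relations. In particular, the $J_lG_\pm$ are orthogonal to $1$ and $e$. It follows that the eight vectors $G_\pm,J_1G_\pm,J_2G_\pm,J_3G_\pm$ form an orthonormal basis of $\mathcal C$.

With $d_\pm=(\pm n-c)/3$ we find from \eqref{G} that
\begin{equation*}
\begin{split}
\Gamma_1G_\pm&=cg_0+\frac{c'g_1}{\sqrt3}(1+J_3-J_2)+cg_1e+\Bigl(c'g_0-\frac{2cg_1}{\sqrt3}\Bigr)e_1\\
&=\bigl(c+d_\pm+d_\pm(J_3-J_2)\bigr)G_\pm .
\end{split}
\end{equation*}
Moreover $e_1J_l=\kappa_1(J_l)e_1$, so that $\Gamma_1(J_lG_\pm)=\kappa_1(J_l)\Gamma_1G_\pm$. Here $\kappa_1(J_1)=J_1$ and $\kappa_1(J_l)=-J_l$ for $l=2,3$. Thus the two spaces $\mathcal A_\pm$ of vectors $u=(y_0+\sum_ly_lJ_l)G_\pm$ are invariant under $\Gamma_1$, and on them
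\begin{equation*}
(u,\Gamma_1u)=(c+d_\pm)(y_0^2-|y|^2)+2cy_1^2+2d_\pm y_1(\one\cdot y)+2d_\pm y_0(y_3-y_2).
\end{equation*}
The same holds for $\Gamma_2$ and $\Gamma_3$ after a cyclic permutation. This proves \eqref{block} on $\mathcal A_\pm$ with $d_\pm$ in place of $d$. Since $\omega G_\pm=G_\pm$ and $\omega J_l=\operatorname{sgn}(\omega)J_{\omega(l)}$, both spaces are invariant under $S_3$, and their invariant vectors are the multiples of $G_\pm$. So (iii) holds with $\mathcal A=\mathcal A_+$.

For $t=\one$ formula \eqref{block} shows that $2\mathfrak g/\Delta$ has on $\mathcal A_\pm$ the eigenvalue $3\mp n-2c$ at $G_\pm$, the eigenvalue $3\pm n$ for $y\perp\one$, and the eigenvalue $3\mp n+2c$ for $y\parallel\one$. Since $c\leq1\leq n$, all of them except the one at $G_+$ are at least $3-n$, and the one at $G_-$ is at least $2$. This gives (i) and (ii).
\end{proof}

We conclude this section by fixing the constants
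\begin{equation}\label{def_Lambda}
\tau=N-\frac{\pi^2}4\geq0,\qquad K=4.8+\frac14\min\{\tau,2\},\qquad\Lambda=3N+K.
\end{equation}
Observe that $\Lambda$ is a nondecreasing concave function of $m$. The proof of the next lemma is again in Appendix~\ref{appendix}.

\begin{lem}\label{lemma_constants}
For all $m\geq0$ one has $K<2N$ and $3K\leq\mu_1$. If $\tau\leq2$, then $h=c-2/\pi$ lies in $[0,\frac2{15}]$ and
\begin{equation*}
2.438-\tfrac34\tau\leq\mu_0\leq2.439,\qquad3d\leq0.8431-1.86h,\qquad c+d\geq0.9176 .
\end{equation*}
\end{lem}

\section{An upper bound for the cube}\label{section_upper}

In this section we show that $E(\one)<\Lambda$. The following lemma allows test functions which satisfy no boundary condition. It is the three dimensional counterpart of \cite[Proposition~4.1]{KLS26}, with the same proof; cf.\ also \cite{ABLO21}.

\begin{lem}\label{lemma_test}
Let $\phi\in H^1(Q;\mathbb C^2)\setminus\{0\}$ and $A,B>0$ be such that $\|\sigma\cdot\nabla\phi\|^2\leq A\|\phi\|^2$ and $\|\phi\|^2_{L^2(\partial Q)}\leq B\|\phi\|^2$. Then
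\begin{equation*}
E(\one)\leq L(m):=A+B\Bigl(m+\tfrac B2+\sqrt{A+(m+\tfrac B2)^2}\Bigr).
\end{equation*}
The function $L$ is convex, and $L(m)<\Lambda'$ for every $\Lambda'>0$ with
\begin{equation}\label{test}
A+B\bigl(m+\sqrt{m^2+\Lambda'}\bigr)<\Lambda'.
\end{equation}
\end{lem}

\begin{proof}
The number $L=L(m)$ is the positive zero of $x\mapsto x-A-B(m+\sqrt{m^2+x})$. This function is convex and negative at $x=0$, which gives the last assertion. The convexity of $L$ is clear.

Let $\lambda=\sqrt{m^2+L}$ and $M=m+\lambda$. By Proposition~\ref{proposition_square} the operator $H_{\one,M/2}-M/2$ is boundedly invertible. Let $\psi=(\psi_1,\psi_2)$ be the preimage of $(\phi,0)$, that is,
\begin{equation*}
-i\sigma\cdot\nabla\psi_2=\phi,\qquad-i\sigma\cdot\nabla\psi_1=M\psi_2,\qquad\psi_2=i(\sigma\cdot\mathbf n)\psi_1\text{ on }\partial Q.
\end{equation*}
For the nonnegative form $\mathfrak t[f]=\|\sigma\cdot\nabla f\|^2+M\|f\|^2_{L^2(\partial Q)}$ an integration by parts gives $\mathfrak t[f,\psi_1]=M(f,\phi)$ for all $f\in H^1(Q;\mathbb C^2)$. Since $\mathfrak t[\phi]\leq L\|\phi\|^2$, we obtain
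\begin{equation*}
M^2\|\phi\|^4\leq\mathfrak t[\phi]\,\mathfrak t[\psi_1]\leq LM\|\phi\|^3\|\psi_1\|.
\end{equation*}
As $L/M=\lambda-m$, this means $\|\phi\|\leq(\lambda-m)\|\psi_1\|$. Therefore $H_{\one,m}\psi=(\phi+m\psi_1,\lambda\psi_2)$ has norm at most $\lambda\|\psi\|$, and $E(\one)\leq L$.
\end{proof}

\begin{prop}\label{proposition_upper}
For all $m\geq0$ one has $E(\one)<\Lambda$.\end{prop}

\begin{proof}
We use the variables $(x,y,z)=2(x_1,x_2,x_3)\in(-1,1)^3$ and the Legendre polynomials $\mathsf P_l$. For real parameters $p_1,\dots,p_6$ set
\begin{align*}
f&=1+\sum_{\rm cyc}\bigl(p_1\mathsf P_2(x)+p_2\mathsf P_4(x)+p_3\mathsf P_2(y)\mathsf P_2(z)\bigr)+p_4\mathsf P_2(x)\mathsf P_2(y)\mathsf P_2(z),\\
W_1&=\bigl(p_5+p_6\mathsf P_2(x)\bigr)\,yz\,(y^2-z^2),
\end{align*}
and define $W_2,W_3$ by cyclic permutation. The field $W$ is divergence free. Hence $\phi=(f-i\sigma\cdot W)\binom10$ satisfies $|\phi|^2=f^2+|W|^2$ and $|\sigma\cdot\nabla\phi|=|\nabla f+\operatorname{curl}W|$. The first component of $\nabla f+\operatorname{curl}W$ is
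\begin{multline*}
(3p_1+3p_2-\tfrac45p_5)x+(7p_2+\tfrac45p_5)\mathsf P_3(x)+(3p_4-4p_6)\,x\,\mathsf P_2(y)\mathsf P_2(z)\\
+\bigl((3p_3-2p_5-\tfrac25p_6)x+\tfrac25p_6\mathsf P_3(x)\bigr)\bigl(\mathsf P_2(y)+\mathsf P_2(z)\bigr).
\end{multline*}
Let $M_0$ and $M_1$ be the mean values of $|\phi|^2$ and $|\sigma\cdot\nabla\phi|^2$ over $(-1,1)^3$, and let $M_\partial$ be the mean value of $|\phi|^2$ over a face. With $r=p_5^2+\frac15p_6^2$, orthogonality yields
\begin{align*}
M_0={}&1+\tfrac35p_1^2+\tfrac13p_2^2+\tfrac3{25}p_3^2+\tfrac1{125}p_4^2+\tfrac8{175}r,\\
M_1={}&(3p_1+3p_2-\tfrac45p_5)^2+\tfrac37(7p_2+\tfrac45p_5)^2+\tfrac25(3p_3-2p_5-\tfrac25p_6)^2\\
&+\tfrac{24}{875}p_6^2+\tfrac1{25}(3p_4-4p_6)^2,\\
M_\partial={}&(1+p_1+p_2)^2+\tfrac25(p_1+p_3)^2+\tfrac29p_2^2+\tfrac1{25}(p_3+p_4)^2\\
&+\tfrac8{525}(p_5+p_6)^2+\tfrac{16}{105}r.
\end{align*}
Lemma~\ref{lemma_test} applies with any $A\geq4M_1/M_0$ and $B\geq6M_\partial/M_0$. We use the following five choices.
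\begin{equation*}
\begin{array}{c|rrrrrr|rr}
m&p_1&p_2&p_3&p_4&p_5&p_6&A&B\\\hline
{[0,0.8]}&-0.50&0.04&0.09&0.19&-0.32&0.27&5.301&1.972\\
{[0.8,2]}&-0.55&0.03&0.18&0.08&-0.27&0.23&7.455&1.518\\
{[2,4]}&-0.65&0.04&0.33&-0.10&-0.19&0.17&11.158&0.955\\
{[4,8]}&-0.73&0.05&0.52&-0.37&0&0&15.470&0.539\\
{[8,20]}&-0.88&0.05&0.76&-0.65&0&0&22.063&0.140
\end{array}
\end{equation*}
Since $L$ is convex and $\Lambda$ is concave in $m$, it suffices to check $L<\Lambda$ at the endpoints of the five intervals. The next table lists a lower bound $\nu'$ for $\nu$, which is verified by $-\nu'\cot\nu'\leq m/2$, and a resulting lower bound $\Lambda'$ for $\Lambda$. Its last two rows contain upper bounds for the left hand side of \eqref{test}.
\begin{equation*}
\begin{array}{l|cccccc}
m&0&0.8&2&4&8&20\\\hline
\nu'&\pi/2&1.7905&2.0287&2.2889&2.5704&2.8627\\
\Lambda'&12.20&14.60&17.55&21.01&25.12&29.88\\\hline
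\text{interval ending at }m&&14.596&17.54&20.79&24.88&27.77\\
\text{interval starting at }m&12.19&14.596&17.51&20.91&24.51&
\end{array}
\end{equation*}
This proves the claim for $m\leq20$. For $m\geq20$ a Dirichlet eigenfunction of $Q$ gives $E(\one)\leq3\pi^2<29.88\leq\Lambda$.
\end{proof}

\section{Optimality of the cube}\label{section_main}

We are now prepared to prove a quantitative form of the main result.

\begin{thm}\label{theorem_quantitative}
Let $m\geq0$, let $a_1a_2a_3=1$, and let $\delta=\frac13\sum_ja_j^{-2}-1$. Then, with $\Lambda$ from \eqref{def_Lambda},
\begin{equation}\label{quantitative}
E(a)-E(\one)\geq\min\{1,\tfrac32\delta\}\,\bigl(\Lambda-E(\one)\bigr).
\end{equation}
\end{thm}

\begin{proof}
We put $t_j=b_j^2$, use the notation \eqref{def_s}, and assume that $\delta>0$.

\emph{Step 1. Very anisotropic boxes.} Let $\delta\geq\frac23$. Since $m=2k$, it follows from \eqref{truncation} that
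\begin{equation*}
E(a)\geq N\sum_{j=1}^3\min\{b_j^2,2b_j\}.
\end{equation*}
If all $b_j\leq2$, the sum equals $3s\geq5$. If exactly one $b_j$ exceeds $2$, it is at least $2b_j+2/b_j>5$, and otherwise it exceeds $8$. Hence $E(a)\geq5N>\Lambda$ by Lemma~\ref{lemma_constants}, which gives \eqref{quantitative}.

\emph{Step 2. Reduction to a bounded form.} From now on $0<\delta<\frac23$, and $\eta,\xi,Y$ are as in Lemma~\ref{lemma_means}. Set $X=K-3N\delta$. By Lemma~\ref{lemma_constants},
\begin{equation}\label{X}
X\leq K(1-\tfrac32\delta)=3K\eta\leq\mu_1\eta .
\end{equation}
Let $\vartheta$ be a number with
\begin{equation}\label{theta}
0\leq\vartheta\leq\min\{\xi,1-\tfrac32\delta\}.
\end{equation}
From \eqref{amgm} and $b_j<2$ we get $3\delta\geq(b_j-1)^2(b_j+2)/b_j\geq2(b_j-1)^2$, and hence $b_j(2-b_j)\geq\vartheta$. Now use the identity
\begin{equation*}
\mathfrak h_a=\sum_{j=1}^3t_j(\mathfrak a_j+k\mathfrak b_j)+k\sum_{j=1}^3b_j(2-b_j)\mathfrak b_j,
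\end{equation*}
insert \eqref{truncation}, and apply Lemma~\ref{lemma_average} to $(\mathfrak r_j)$. Together with $\mathfrak b[u]\geq\mathfrak b[v]$ this yields
\begin{equation*}
\mathfrak h_a[u]\geq3sN\|u\|^2+\sum_{j=1}^3t_j\mathfrak g_j[u]+\vartheta\bigl(\mathfrak r[v]+k\mathfrak b[v]\bigr),\qquad u\in\mathcal D.
\end{equation*}
Here $\mathfrak r[v]+k\mathfrak b[v]=\mathfrak h_{\one}[v]-3N\|v\|^2-\mathfrak g[v]$. Consequently
\begin{equation}\label{comparison}
\mathfrak h_a[u]-\Lambda\|u\|^2\geq\vartheta\bigl(\mathfrak h_{\one}[v]-\Lambda\|v\|^2\bigr)+\Phi[u],
\end{equation}
where $\Phi$ is the bounded form
\begin{equation*}
\Phi[u]=\sum_{j=1}^3t_j\mathfrak g_j[u]-X\|u\|^2+\vartheta\bigl(K\|v\|^2-\mathfrak g[v]\bigr),\qquad u\in\mathcal H.
\end{equation*}
It suffices to find $\vartheta$ satisfying \eqref{theta} such that $\Phi\geq0$. Indeed, \eqref{comparison}, Proposition~\ref{proposition_upper}, and $\|v\|\leq\|u\|$ then give $E(a)\geq\Lambda-\vartheta(\Lambda-E(\one))$, which implies \eqref{quantitative}.

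By Lemma~\ref{lemma_average} for $(\mathfrak g_j)$, Proposition~\ref{proposition_block}~(i), and \eqref{X}, we have
\begin{equation}\label{Phi}
\Phi[u]\geq(\xi-\vartheta)\,\mathfrak g[v]+(\vartheta K-X)\|v\|^2,\qquad u\in\mathcal H.
\end{equation}
The choice of $\vartheta$ depends on the sign of
\begin{equation*}
F=X-\xi K=KY-\Lambda\delta .
\end{equation*}

\emph{Step 3. The case $F\leq0$.} Here $\vartheta=\max\{X,0\}/K$ satisfies \eqref{theta} by \eqref{X}, and $\Phi\geq0$ by \eqref{Phi}. This case occurs whenever $\tau\geq2$, because then $KY\leq5.3\cdot3.472\,\delta<18.7\,\delta\leq\Lambda\delta$.

\emph{Step 4. The case $F>0$: the complement of $\mathcal A$.} Now $\tau<2$, and we choose
\begin{equation*}
\vartheta=\xi-\frac F{\Delta-K}=\frac{\xi\Delta-X}{\Delta-K}.
\end{equation*}
Then \eqref{theta} holds, since $X\leq\mu_1\eta\leq\Delta\xi$ and $\vartheta<\xi<X/K\leq1-\frac32\delta$. The decomposition $\mathcal H=\mathcal A\oplus\mathcal A^\perp$ reduces $\Phi$. On $\mathcal A^\perp$ the estimate \eqref{Phi} and Proposition~\ref{proposition_block}~(ii) give
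\begin{equation*}
\Phi[u]\geq\bigl((\xi-\vartheta)\Delta+\vartheta K-X\bigr)\|v\|^2=0 .
\end{equation*}

\emph{Step 5. The case $F>0$: the subspace $\mathcal A$.} Let $T=\max_jt_j<4$ and
\begin{equation*}
D=\frac{3s}2(1+c+d)-cT-\frac X\Delta,\qquad Z=s\mu_0-X+\vartheta(K-\mu_0).
\end{equation*}
For $u=(y_0,y)\in\mathcal A$ formula \eqref{block} gives
\begin{equation}\label{Phi_A}
\Phi[u]\geq Zy_0^2+\Delta\bigl(D|y|^2-d\,(t\cdot y)(\one\cdot y)-d\,y_0\,(z\cdot y)\bigr).
\end{equation}
We have $X/\Delta\leq5.3/\Delta-3\delta/8\leq0.6436-3s/8$. Thus Lemma~\ref{lemma_constants}, \eqref{amgm}, and the inequality between the arithmetic and the geometric mean imply
\begin{equation*}
\begin{split}
D&\geq1.0838\,(T+2T^{-1/2})-\tfrac2\pi T-4h-0.6436\\
&\geq3\,(0.4471\cdot1.0838^2)^{1/3}-4h-0.6436\geq1.776-4h.
\end{split}
\end{equation*}
In view of $3d\leq0.8431-1.86h$ it follows that
\begin{equation}\label{D}
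6.1\,d\leq D\qquad\text{and}\qquad\tfrac32\Delta d^2\leq1.32\,D.
\end{equation}
By convexity it is enough to compare the two bounds at $h=0$ and $h=\frac2{15}$.

The vector $z\neq0$ is orthogonal to $\one$ and to $t$, and $|z|^2=6V$. Write $y=y'+y''$ with $y'\parallel z$ and $y''\perp z$. Since $(t_1t_2+t_2t_3+t_3t_1)^2\geq3t_1t_2t_3\cdot3s=9s$ and $1\leq s\leq\frac53$, we have $|t|^2\leq9s^2-6\sqrt s\leq17.26$. Therefore
\begin{equation*}
(t\cdot y)(\one\cdot y)\leq\tfrac12\bigl(3s+\sqrt3\,|t|\bigr)|y''|^2\leq6.1\,|y''|^2 .
\end{equation*}
By \eqref{D} the terms in \eqref{Phi_A} which contain $y''$ have a nonnegative sum. Minimizing over $y'$ we obtain
\begin{equation*}
\Phi[u]\geq\Bigl(Z-\frac{3\Delta d^2}{2D}V\Bigr)y_0^2\geq(Z-1.32\,V)\,y_0^2 .
\end{equation*}

It remains to show that $Z\geq1.32\,V$. The definitions of $\vartheta$ and $F$ give
\begin{equation*}
Z=\mu_0Y-\frac{\Delta-\mu_0}{\Delta-K}F,\qquad\text{that is,}\qquad
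(\Delta-K)Z=(\Delta-\mu_0)\Lambda\delta-\Delta(K-\mu_0)Y .
\end{equation*}
Note that $\frac37\Delta(K-\mu_0)>19.9>1.32(\Delta-K)$. Hence we can apply first the second and then the first inequality in \eqref{means} to get
\begin{equation*}
\frac{\Delta-K}\delta\,(Z-1.32\,V)\geq(\Delta-\mu_0)\Lambda-3.472\,\Delta(K-\mu_0)-3.168\,(\Delta-K).
\end{equation*}
The right hand side increases with $\mu_0$, because $\Lambda<19$. We insert $\mu_0\geq2.438-\frac34\tau$, $K=4.8+\frac14\tau$, and $\Lambda\geq12.2+\frac{13}4\tau$, and find that it is at least
\begin{equation*}
1.8-2.4\,\tau+2.4\,\tau^2>0 .
\end{equation*}
Thus $\Phi\geq0$ also on $\mathcal A$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_1}]
Because of $\lambda_1(\ell a,m)=\ell^{-1}\lambda_1(a,\ell m)$ we may assume that $a_1a_2a_3=1$. If $a\neq\one$, then $\delta>0$, and Theorem~\ref{theorem_quantitative} and Proposition~\ref{proposition_upper} show that $E(a)>E(\one)$. Now apply Proposition~\ref{proposition_square}.
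\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary_1}]
The volume of a box is at most that of the cube with the same surface area, and at most that of the cube with the same total edge length. The definition of $\mathfrak h_a$ shows that $E(\ell\one)$ is nonincreasing in $\ell$. Hence the claim follows from Theorem~\ref{theorem_1}.
\end{proof}

\appendix
\section{Two elementary estimates}\label{appendix}

In this appendix we supply the proofs of the two lemmas which involve only real numbers.

\begin{proof}[Proof of Lemma~\ref{lemma_means}]
Since $3s<5$, \eqref{amgm} gives $t_j<4$. It also gives
\begin{equation*}
3s+6t_j\geq7t_j+2t_j^{-1/2}\geq3\cdot7^{1/3}>5,
\end{equation*}
which means that $t_j>\eta$.

The numbers $t_j-s$ have sum zero. Hence their product $p$ satisfies $|p|\leq2(V/3)^{3/2}$, and $1=t_1t_2t_3=s^3-sV+p$. With $U=V/\delta$ we obtain
\begin{equation}\label{U}
3+3\delta+\delta^2\leq(1+\delta)U+2\sqrt\delta\,(U/3)^{3/2}.
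\end{equation}
The right hand side increases with $U$. For $U=2.4$ it is at most $2.85+3.56\delta$, because $1.44\sqrt\delta\leq0.45+1.16\delta$. For $\delta\leq0.14$ and $U=2.78-3.2\delta$ it is at most $2.9944+3.085\delta-7.5\delta^2$, because $2\sqrt\delta\leq0.24+4.2\delta$ and $(U/3)^{3/2}\leq0.893(1-1.15\delta)$. Both bounds are smaller than the left hand side of \eqref{U}. Therefore
\begin{equation}\label{U2}
U\geq2.4,\qquad\text{and}\qquad U\geq2.78-3.2\delta\quad\text{if }\delta\leq0.14 .
\end{equation}

The numbers $t_j-\eta$ have the product $(s-\eta)^3-(s-\eta)V+p$, and the sum of their pairwise products is $3(s-\eta)^2-V>0$. Using $s+2\eta=\frac53$ and $s-\eta=\frac23+\frac32\delta$ we get from \eqref{def_xi}
\begin{equation*}
Y=\frac{3(s^3-1)-\frac53V}{3(s-\eta)^2-V}.
\end{equation*}
Thus the second inequality in \eqref{means} is equivalent to
\begin{equation*}
\Psi:=\tfrac37\delta U^2+C_1U+C_0\geq0,
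\end{equation*}
where
\begin{equation*}
C_1=\tfrac{23}{21}-\tfrac{99}{14}\delta-\tfrac{81}{28}\delta^2,\qquad C_0=-3+18\delta+\tfrac{219}8\delta^2 .
\end{equation*}
For $\delta\leq0.14$ one has $C_1>0$, and the second bound in \eqref{U2} yields
\begin{equation*}
\Psi\geq0.044-1.86\delta+34\delta^2>0.
\end{equation*}
For $0.14\leq\delta\leq\frac23$ the discriminant of $\Psi$ as a polynomial in $U$ is negative. Indeed,
\begin{equation*}
12\delta C_0-7C_1^2\geq-8.4+72.4\delta-89.7\delta^2+42.1\delta^3-58.6\delta^4,
\end{equation*}
and the right hand side is concave and exceeds $0.07$ at both endpoints.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma_constants}]
The inequality $K<2N$ follows from $4.8<\pi^2/2$.

Let $\tau\leq2$ and write $\nu=\frac\pi2+\varepsilon$, so that $\tau=\pi\varepsilon+\varepsilon^2$ and $0\leq\varepsilon\leq0.55$. The numerator and the denominator in \eqref{def_c} are $\cos\varepsilon+\nu\sin\varepsilon$ and $q=\nu+\frac12\sin2\varepsilon$. Their alternating Taylor series give
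\begin{gather*}
-\tfrac18\varepsilon^4\leq cq-\bigl(1+\tfrac\pi2\varepsilon+\tfrac12\varepsilon^2-\tfrac\pi{12}\varepsilon^3\bigr)\leq0,\\
-\tfrac23\varepsilon^3\leq q-\bigl(\tfrac\pi2+2\varepsilon\bigr)\leq-0.62\,\varepsilon^3 .
\end{gather*}
It follows that
\begin{align*}
0.297\varepsilon+0.5\varepsilon^2+0.06\varepsilon^3&\leq hq\leq0.298\varepsilon+0.5\varepsilon^2+0.163\varepsilon^3,\\
4.934\varepsilon+7.85\varepsilon^2+0.64\varepsilon^3&\leq\tau q\leq4.935\varepsilon+7.854\varepsilon^2+2\varepsilon^3,
\end{align*}
and hence
\begin{equation}\label{h}
\tau/18\leq h\leq\tau/15 .
\end{equation}

The function $c\mapsto n=\sqrt{3-2c^2}$ is concave, with derivative $-2c/n\in[-2,0]$. So, as functions of $c$, the quantities $\mu_1$ and $c+d$ are nondecreasing and $\mu_0$ is nonincreasing. Their values at $c=2/\pi$ give $c+d\geq0.9176$ and $\mu_0\leq2.439$. The tangent line to $n$ at $c=2/\pi$ gives
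\begin{equation*}
\mu_0\geq2.438-11.25h,\qquad\mu_1\geq15+8.49h,\qquad3d\leq0.8431-1.86h.
\end{equation*}
Together with \eqref{h} we obtain $\mu_0\geq2.438-\frac34\tau$ and $\mu_1\geq15+0.47\tau\geq3K$.

Finally, for $\tau\geq2$ one has $\nu>2$, so that $dc/d\nu=(\nu-2c\sin\nu)\sin\nu/q>0$. In this range $\mu_1$ increases while $K$ is constant, and the inequality $3K\leq\mu_1$ persists.
\end{proof}

\end{document}
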